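\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OD}{\mathcal O_D}
\newcommand{\Ud}{\mathcal U_d}
\newcommand{\Xd}{\mathcal X_d}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Unique Averages of Unlabeled Networks:\\ An Exact Criterion, Optimal Cones and Maximal Volume}
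\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference for a population of unlabeled networks usually presupposes a unique Fr\'echet mean. Kolaczyk, Lin, Rosenberg, Walters and Xu proved uniqueness for distributions supported in a cone of angle $a/4$, where $a$ is the least angle between the axis and one of its relabelings. We study all sets of networks on $d$ vertices on which every distribution has a unique mean. We (i) characterize these sets, and show that distributions with at most $d+1$ atoms suffice to test for the property; (ii) find the optimal cone angle for every axis, by an explicit formula when the weights are real or stay away from zero; and (iii) prove that the largest such set occupies a fraction $(\pi/(\pi+4))^{D/2+o(D)}$ of any ball centered at a constant network, where $D=\binom d2$. The cones occupy a fraction at most $d^{-D/2}e^{O(D)}$. The sets attaining the bound in (iii) are explicit. They accommodate edge noise with variance up to $\pi/4$ times that of a random template, and this constant is sharp.
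\end{abstract}

\noindent\textit{MSC:} Primary 62R20; secondary 60D05, 52A40.\\
\textit{Keywords:} Fr\'echet mean, graph space, isometric lift, transport--entropy inequality.

\section{Introduction}

In many data sets each observation is a network whose vertices carry no usable labels. Such an observation is an orbit of weight vectors under the symmetric group, and a natural average is the Fr\'echet mean for the quotient metric \cite{Jain,KLRWX,CFV}. This mean need not be unique, although the standard limit theorems assume that it is. One therefore asks which sets of networks have the property that every distribution on them has a unique mean. We call them \emph{uniqueness sets}.

The main theorem of Kolaczyk, Lin, Rosenberg, Walters and Xu \cite[Theorem 4.5]{KLRWX} gives a sufficient condition. If $w$ has no automorphisms, and $a$ is the least angle between $w$ and a relabeling of $w$, then compact convex subsets of the cone of angle $a/4$ about $w$ project to uniqueness sets. A cone condition of this kind was also given by Jain \cite{Jain}. It improves on what the general Riemannian bound of Afsari \cite{Afsari} gives for networks.

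The closest later work is that of Mixon, Needham and Willey \cite{MNW} on quotients by finite orthogonal groups. They call a set \emph{aligned} if the quotient map is isometric on it, a notion that goes back to the congruent sections of Devilliers et al.\ \cite{DATP}. They show that the Euclidean average of an aligned sample is a Fr\'echet mean, that maximal aligned sets are closed convex cones, and that generic samples have a unique mean. Their aligned ball about $w$ again has radius one quarter of the distance to the nearest relabeling. Similar sufficient conditions are known for compatible measures in Wasserstein space \cite[\S2.3]{PZ} and for persistence diagrams \cite{CM}. In the other direction, Huckemann and Lytchak \cite{HL} use continuity of the mean to show that nonuniqueness is dense on noncontractible Alexandrov spaces. The space of networks is contractible, so their theorem does not apply to it.

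In this paper we replace the sufficient condition by sharp statements. First, a set is a uniqueness set if and only if each of its finite subsets can be labeled isometrically in exactly one way, up to a common relabeling (Theorem~\ref{thm:char}). There is no assumption of compactness, convexity or absence of automorphisms. Second, we determine the critical angle of a cone about any axis without automorphisms (Theorem~\ref{thm:cone}). For nonnegative weights it always exceeds $a/4$, and for a typical axis our formula gives $(\sqrt2+o(1))\,a/4$. Third, we show that even the optimal cones are far from the largest uniqueness sets. We construct sets that are larger by a factor of at least $d^{D/2}e^{-O(D)}$, and prove that their volume has the best possible exponential rate (Theorem~\ref{thm:vol}). The upper bound rests on Fathi's transport form of the Santal\'o inequality \cite{Fathi}.

Section~\ref{sec:space} describes the space of networks and the action of a relabeling on edges. The characterization is proved in Section~\ref{sec:averages}, cones are treated in Section~\ref{sec:cone}, and volume in Section~\ref{sec:volume}. Section~\ref{sec:disc} lists what remains open.

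\section{The space of unlabeled networks}\label{sec:space}

\subsection{The quotient metric and alignment}

Throughout, $d\ge4$ and $D=\binom d2$. A labeled network is a vector in $\R^D$ indexed by the edges of the complete graph. The symmetric group $\Sigma_d$ acts orthogonally by relabeling vertices, and it fixes the vector $\one$ of all ones. With $\OD$ the nonnegative orthant, put
\[
\Ud=\OD/\Sigma_d\ \subset\ \Xd=\R^D/\Sigma_d,\qquad d_P([u],[v])=\min_{\sigma\in\Sigma_d}|u-\sigma v|,
\]
and let $q(u)=[u]$ be the projection. Thus $\Ud$ is the space of \cite{KLRWX}, while $\Xd$ allows weights of either sign. As in \cite{KLRWX}, a network is \emph{distinct} if its stabilizer is trivial.

For $\sigma\in\Sigma_d$ define
\[
A_\sigma=I-\sigma,\qquad S_\sigma=\tfrac14A_\sigma^TA_\sigma=\tfrac14(A_\sigma+A_\sigma^T),\qquad |A_\sigma|=2S_\sigma^{1/2}.
\]
The matrix $A_\sigma$ is normal, $A_\sigma^T=A_{\sigma^{-1}}$, $A_\sigma\one=0$, and the eigenvalues of $S_\sigma$ lie in $[0,1]$. By normality, $A_\sigma=|A_\sigma|R_\sigma$ with $R_\sigma$ orthogonal, commuting with $|A_\sigma|$, and equal to the identity on $\ker A_\sigma$. Note that $|u-\sigma v|^2-|u-v|^2=2\ip u{A_\sigma v}$.

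\begin{definition}
A set $C\subset\R^D$ is \emph{aligned} if $\ip u{A_\sigma v}\ge0$ for all $u,v\in C$ and $\sigma\ne\id$. It is \emph{strictly aligned} if all these inequalities are strict.
\end{definition}

Thus $C$ is aligned exactly when $q$ is isometric on $C$. Both properties pass from $C$ to $\R_{>0}C+\R\one$. Alignment also passes to the closed convex hull.

\subsection{The action on edges}

Let $m_\sigma$ be the number of edges moved by $\sigma$.

\begin{lemma}\label{lem:edges}
\textup{(i)} If $\sigma$ moves $k\ge2$ vertices, then $m_\sigma\ge k(d-1-k/2)\ge\max\{4,\,k(d-2)/2\}$.

\textup{(ii)} We have $\tr A_\sigma=m_\sigma$, $\tr A_\sigma^TA_\sigma=2m_\sigma$ and $\tr|A_\sigma|\le\frac4\pi m_\sigma$.

\textup{(iii)} On $\one^\perp$, the averages of $A_\sigma$ and $|A_\sigma|$ over all $d$-cycles are $I+O(1/d)$ and $\frac4\pi I+O(1/d)$, respectively, in operator norm.
\end{lemma}

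\begin{proof}
(i) There are $k(d-k)+\binom k2$ edges meeting a moved vertex, and at most $k/2$ of them are fixed. The resulting bound is concave in $k$, and is at least $4$ at $k=2$ and $k=d$.

(ii) A cycle of $j\ge2$ coordinates contributes $j$ to $\tr A_\sigma$, and contributes
\[
\sum_{i=0}^{j-1}2\sin\frac{\pi i}j=2\cot\frac\pi{2j}\in\Big[\frac{4j}\pi-1,\frac{4j}\pi\Big]
\]
to $\tr|A_\sigma|$. Also $A_\sigma^TA_\sigma=A_\sigma+A_\sigma^T$.

(iii) The representation $\one^\perp$ is the sum of two inequivalent absolutely irreducible representations $V_1,V_2$, of dimensions $d-1$ and $d(d-3)/2$. Here $V_1$ is the nontrivial summand of the action on vertices. By Schur's lemma, each average acts on $V_i$ as the normalized trace on $V_i$ of the matrix being averaged. For a $d$-cycle, the two traces on $V_1$ are $d$ and $4d/\pi+O(1)$. On edges it has at most $d/2$ cycles and no fixed point, so the traces on $\R^D$ are $D$ and $4D/\pi+O(d)$. Subtraction gives the traces on $V_2$.
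\end{proof}

\section{Network averages and their uniqueness}\label{sec:averages}

\subsection{Fr\'echet means through lifts}

A \emph{distribution} on $K\subset\Xd$ is a Borel probability measure $Q$ with finite second moment that is carried by a Borel subset of $K$. Its \emph{means} are the minimizers over $\Xd$ of $f(x)=\int d_P^2(x,y)\,Q(dy)$. They exist because $f$ is continuous and coercive. We call $K$ a \emph{uniqueness set} if every distribution on $K$ has exactly one mean.

A \emph{lift} of $K$ is a map $\ell:K\to\R^D$ with $q\circ\ell=\id$. The lifts $\ell$ and $\sigma\ell$, for $\sigma\in\Sigma_d$, are \emph{equivalent}. A finite set is \emph{rigid} if it has exactly one equivalence class of isometric lifts. For $Y\sim Q$, a Borel lift of a set carrying $Q$ is \emph{optimal} if it maximizes $|\E\ell(Y)|$.

The first assertion below is standard \cite{Jain,DATP,MNW}. The second is a form of the principle that the cut locus of a mean carries no mass \cite{LB}.

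\begin{lemma}\label{lem:lift}
The means of $Q$ are the points $[\E\ell(Y)]$ with $\ell$ optimal. If $Q$ has finite support, inequivalent optimal lifts of the support give different means.
\end{lemma}

\begin{proof}
Choosing nearest representatives gives
\[
f([x])=\min_\ell\E|x-\ell(Y)|^2=\min_\ell\big\{|x-\E\ell(Y)|^2-|\E\ell(Y)|^2+\E|\ell(Y)|^2\big\}.
\]
The last term does not depend on $\ell$, so minimizing jointly in $x$ and $\ell$ proves the first assertion.

Suppose that optimal lifts $\ell,\ell'$ give the same mean. After relabeling, they have the same expectation $x$. For an atom $y$, put $h=Q(\{y\})(\ell'(y)-\ell(y))$. Exchanging the values of the two lifts at $y$ gives $|x+h|\le|x|$ and $|x-h|\le|x|$. Hence $h=0$.
\end{proof}

In particular, the means of a distribution on $\Ud$ lie in $\Ud$, so it does not matter over which of the two spaces we minimize.

\subsection{A necessary and sufficient condition}

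We use Whiston's theorem \cite{Whiston}: a subset of $\Sigma_d$ in which no element lies in the subgroup generated by the others has at most $d-1$ elements. It is needed only for the number $d+1$ in (b).

\begin{theorem}\label{thm:char}
For any $K\subset\Xd$, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $K$ is a uniqueness set.
\item[\textup{(b)}] Every distribution supported on at most $d+1$ points of $K$ has a unique mean.
\item[\textup{(c)}] Every finite subset of $K$ is rigid.
\end{itemize}
In this case $K$ has an isometric lift, and for any such lift $\ell$, the mean of a distribution $Q$ on $K$ is $[\int\ell\,dQ]$. If all networks in $K$ are distinct, then $d+1$ may be replaced by $3$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b).

Assume (b). We first show that a set $T=\{y_1,\dots,y_n\}\subset K$ with $n\le d+1$ is rigid. For each equivalence class of lifts of $T$, consider the strictly positive probability vectors $(p_1,\dots,p_n)$ for which that class is optimal. These finitely many sets are relatively closed and cover the open simplex. They are disjoint by (b) and Lemma~\ref{lem:lift}. By connectedness, a single lift $\ell$ is optimal on the whole open simplex, and hence on its closure. At $p_i=p_j=1/2$ this says that $\ip{\ell(y_i)}{\ell(y_j)}$ is as large as possible, so $\ell$ is isometric. Conversely, an isometric lift maximizes every term of
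\[
\Big|\sum_ip_i\ell(y_i)\Big|^2=\sum_{i,j}p_ip_j\ip{\ell(y_i)}{\ell(y_j)},
\]
so it is optimal. By Lemma~\ref{lem:lift}, $T$ is rigid.

We pass to larger sets by induction, using the following consequence of the definition. If $B\subset B'$ are both rigid, then each isometric lift of $B$ extends to an isometric lift of $B'$, and two extensions differ by a permutation fixing the lift of $B$ pointwise.

Let $T\subset K$ be nonempty and rigid, with isometric lift $\ell$, and let $y\in K\setminus T$. Let $H$ be the pointwise stabilizer of $\ell(T)$. Choose a minimal nonempty $B\subset T$ such that $\ell(B)$ also has pointwise stabilizer $H$. If the networks are distinct, then $|B|=1$. If $|B|\ge2$, then for each $z\in B$ some $\sigma_z$ fixes $\ell(B\setminus\{z\})$ pointwise and moves $\ell(z)$. No $\sigma_z$ lies in the subgroup generated by the others, so $|B|\le d-1$. Thus all subsets of $K$ with at most $|B|+2$ elements are rigid.

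Extend $\ell|_B$ isometrically to $y$, with value $x$. For each $z\in T\setminus B$, this lift extends further to $B\cup\{y,z\}$. The value at $z$ differs from $\ell(z)$ by an element of $H$, so it equals $\ell(z)$. Therefore setting $\ell(y)=x$ gives an isometric lift of $T\cup\{y\}$. Any other isometric lift is equivalent to one that agrees with $\ell$ on $T$. Its value at $y$ is then $\sigma x$ for some $\sigma\in H$, so it equals $\sigma\ell$. This proves (c). For distinct networks we used (b) only for three points.

Finally, assume (c). Since the fibers of $q$ are finite, Tychonoff's theorem gives an isometric lift $\ell$ of $K$, which is continuous and hence Borel. Let $Y_1,Y_2,\dots$ be independent with distribution $Q$ on $K$. For any Borel lift $\ell'$,
\[
|\E\ell'(Y_1)|^2=\E\ip{\ell'(Y_1)}{\ell'(Y_2)}\le\E\ip{\ell(Y_1)}{\ell(Y_2)}=|\E\ell(Y_1)|^2,
\]
because the inequality holds pointwise. So $\ell$ is optimal. If $\ell'$ is also optimal, then almost surely it is isometric on $\{Y_1,\dots,Y_n\}$ for every $n$. By rigidity, $n^{-1}\sum_{i\le n}\ell'(Y_i)$ and $n^{-1}\sum_{i\le n}\ell(Y_i)$ lie in the same orbit. The strong law gives $[\E\ell'(Y_1)]=[\E\ell(Y_1)]$, and (a) follows from Lemma~\ref{lem:lift}.
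\end{proof}

For connected sets of distinct vectors, two points are enough.

\begin{corollary}\label{cor:conn}
\textup{(i)} If $C$ is strictly aligned, then $q(C\cup\{0\})$ is a uniqueness set.

\textup{(ii)} If $C$ is a connected set of distinct vectors that is not strictly aligned, then $\frac12(\delta_{[u]}+\delta_{[v]})$ has more than one mean for some $u,v\in C$.
\end{corollary}

\begin{proof}
(i) For $u_1,\dots,u_n\in C$, the vectors $\sigma_iu_i$ are aligned exactly when all $\sigma_i$ are equal. The origin is fixed and is aligned with every vector. So Theorem~\ref{thm:char}(c) holds.

(ii) Suppose that $\sigma\mapsto\ip u{\sigma v}$ had a unique maximizer for every $(u,v)\in C\times C$. This maximizer would be locally constant, and equal to $\id$ on the diagonal, so $C$ would be strictly aligned. Hence some pair has two maximizers $\sigma\ne\sigma'$. Since $u$ and $v$ have trivial stabilizers, $[u]\ne[v]$, and the optimal lifts $(u,\sigma v)$ and $(u,\sigma'v)$ are inequivalent. Apply Lemma~\ref{lem:lift}.
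\end{proof}

\begin{example}\label{ex:helly}
The number of points in (b) must grow linearly with $d$. Let $k=\lfloor d/2\rfloor\ge3$, and take disjoint vertex pairs $P_1,\dots,P_k$. Let $b$ have weight $i$ on the edge $P_i$ and zero elsewhere. Its stabilizer $H$ is generated by the swaps within pairs. Put $x_i=b+\eps y_i$, where $y_i$ is a perfect matching between $P_i$ and $P_{i+1}$, with indices modulo $k$. For small $\eps>0$ and $i\ne j$, the maximizers of $\ip{x_i}{\sigma x_j}$ are exactly the elements of $H$. So classes of isometric lifts correspond to choices of the matchings modulo $H$. A proper subfamily has one class. The whole family has two, according as the matchings form one $2k$-cycle or two $k$-cycles.
\end{example}

\begin{remark}
The central limit theorem of \cite{KLRWX} extends to every uniqueness set, with only a second moment. Let $X_i=\ell(Y_i)$, and let $\bar X_n$ be their average. The population and sample means are $\mu=[\E X_1]$ and $\mu_n=[\bar X_n]$. Both representatives lie in the closed convex hull of $\ell(K)$, which is aligned. Hence $d_P(\mu_n,\mu)=|\bar X_n-\E X_1|$, and $\sqrt n(\bar X_n-\E X_1)$ converges in law to $N(0,\operatorname{Cov}X_1)$.
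\end{remark}

\section{The optimal cone}\label{sec:cone}

Fix a distinct $w\in\R^D$. Let $F_c$ be the closed solid cone of vectors making an angle at most $c$ with $w$. Let $a$ be the least angle between $w$ and $\sigma w$ for $\sigma\ne\id$, and put
\[
\delta=\min_{\sigma\ne\id}|w-\sigma w|=2|w|\sin(a/2).
\]

\subsection{The critical radius}

For $s,t\in[0,1]$ let
\[
\psi(t,s)=\frac{t(1-t)s}{1-t^2s}\quad(s<1),\qquad\psi(t,1)=\frac t{1+t}.
\]
Given $\sigma\ne\id$, write $w=\sum_sw_s$ with $S_\sigma w_s=sw_s$, and define
\begin{equation}\label{eq:r}
\varphi_\sigma(t)=\sum_s\psi(t,s)|w_s|^2,\qquad r_\sigma^2=\max_{0\le t\le1}\varphi_\sigma(t),\qquad r=\min_{\sigma\ne\id}r_\sigma.
\end{equation}
For $t<1$ we have $\varphi_\sigma(t)=t(1-t)\ip w{S_\sigma(I-t^2S_\sigma)^{-1}w}$. Differentiation gives
\begin{equation}\label{eq:psi}
\partial_t\psi=\frac{s(1-2t+t^2s)}{(1-t^2s)^2},\qquad\max_t\psi(t,s)=\frac{1-\sqrt{1-s}}2,
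\end{equation}
with the maximum attained at $t=1/(1+\sqrt{1-s})$.

\begin{lemma}\label{lem:bounds}
We have $|w-\sigma w|/4\le r_\sigma\le|w-\sigma w|/\sqrt8$. If $w\in\OD$, then $r>|w|\sin(a/4)$.
\end{lemma}

\begin{proof}
The first claim follows from $\psi(1/2,s)\ge s/4$, $\psi(t,s)\le s/2$ and $\sum_ss|w_s|^2=|w-\sigma w|^2/4$.

Let $a_\sigma\ge a$ be the angle between $w$ and $\sigma w$. The mean of $s$ under the weights $|w_s|^2/|w|^2$ is $\bar s=\sin^2(a_\sigma/2)>0$. If $w\in\OD$, then $w_0\ne0$ because $\ip w\one>0$. So the weights are not concentrated at one point, and $\bar s<1$. For $0<t<1$ the function $\psi(t,\cdot)$ is strictly convex. Jensen's inequality at $t=1/(1+\sqrt{1-\bar s})$ gives $r_\sigma^2>|w|^2(1-\sqrt{1-\bar s})/2=|w|^2\sin^2(a_\sigma/4)$.
\end{proof}

The formula \eqref{eq:r} comes from Lagrangian duality.

\begin{lemma}\label{lem:dual}
Let $A=A_\sigma$ and $0<t<1$. For all $u,v\in\R^D$,
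\begin{equation}\label{eq:dual}
|u-w|^2+|v-w|^2+t\ip u{Av}\ge2\varphi_\sigma(t).
\end{equation}
Equality holds at exactly one pair, and this pair satisfies
\begin{equation}\label{eq:pair}
u=w-\tfrac t2Av,\qquad v=w-\tfrac t2A^Tu,\qquad|u-w|=|v-w|,\qquad\ip u{Av}=2\varphi_\sigma'(t).
\end{equation}
Consequently, the open ball of radius $r$ about $w$ is strictly aligned.
\end{lemma}

\begin{proof}
Write $S=S_\sigma$. Since $t\|A\|<2$, the left side of \eqref{eq:dual} is a strictly convex quadratic function of $(u,v)$. Its minimizer satisfies the first two equations of \eqref{eq:pair}, whose solution is
\[
u=(I-t^2S)^{-1}(I-\tfrac t2A)w,\qquad v=(I-t^2S)^{-1}(I-\tfrac t2A^T)w.
\]
The minimum value is
\[
2|w|^2-\ip w{u+v}=2|w|^2-2\ip w{(I-t^2S)^{-1}(I-tS)w}=2\varphi_\sigma(t).
\]
We have $u-w=Nw$ and $v-w=N^Tw$ for a normal matrix $N$, which gives the third equation. With this pair held fixed, the left side of \eqref{eq:dual} is an affine function of the parameter that lies above $2\varphi_\sigma$ and touches it at $t$. This gives the fourth equation.

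If $|u-w|,|v-w|<r_\sigma$, choose $t\in(0,1)$ with $2\varphi_\sigma(t)>|u-w|^2+|v-w|^2$. Then \eqref{eq:dual} gives $\ip u{Av}>0$.
\end{proof}

The maximum of $\varphi_\sigma$ may occur at $t=1$, where the quadratic function degenerates. The next proof shows that a permutation attaining $r$ avoids this unless it is an involution. Write $\osc(w)=\max_ew(e)-\min_ew(e)$, where $w(e)$ is the weight of the edge $e$.

\begin{lemma}\label{lem:extremal}
If $r_\sigma=r$, there are $u,v$ with $|u-w|=|v-w|=r$, $\ip u{A_\sigma v}=0$, and $\|u-w\|_\infty,\|v-w\|_\infty\le2\osc(w)$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma^2=\id$. Then $S_\sigma=A_\sigma/2$ is the projection onto the $(-1)$-eigenspace of $\sigma$. With $p=S_\sigma w$, we have $r^2=|p|^2/2$ and $\|p\|_\infty\le\osc(w)/2$. The eigenspace has one coordinate for each pair of swapped edges, and there are at least two such pairs by Lemma~\ref{lem:edges}(i). Split these coordinates into blocks of size two or three, and in each block replace $p$ by an orthogonal vector of the same length. This gives a vector $z$ with
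\begin{equation}\label{eq:z}
S_\sigma z=z,\qquad z\perp p,\qquad|z|=|p|,\qquad\|z\|_\infty\le\sqrt3\,\|p\|_\infty.
\end{equation}
The vectors $u,v=w-p/2\pm z/2$ have the required properties.

Now suppose that $\sigma^2\ne\id$, and let $t$ maximize $\varphi_\sigma$. Then $t>0$ and $\varphi_\sigma'(t)\ge0$. We claim that $t<4/5$. Suppose otherwise. For $0<s<1$, \eqref{eq:psi} gives
\begin{equation}\label{eq:square}
\psi-t(1+t)\partial_t\psi=\frac{2t^3s(1-s)}{(1-t^2s)^2}>\min(s,1-s).
\end{equation}
Here we used $2t^3>1$ and $(1-t^2s)^2\le(1-0.64s)^2\le\max(s,1-s)$. The last inequality holds at $s=0$ and $s=1/2$, hence on $[0,1/2]$ by convexity and on $[1/2,1]$ by monotonicity. The left side of \eqref{eq:square} vanishes at $s=0$ and $s=1$. Since $\sigma^2w\ne w$, some $w_s$ with $0<s<1$ is nonzero. Therefore
\[
r_\sigma^2\ge\varphi_\sigma(t)-t(1+t)\varphi_\sigma'(t)>\sum_s\min(s,1-s)|w_s|^2.
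\]
But $S_{\sigma^2}=4S_\sigma(I-S_\sigma)$, and the maximum of $\psi(\cdot,4s(1-s))$ is $\min(s,1-s)$ by \eqref{eq:psi}. So the last sum is at least $r_{\sigma^2}^2$. This contradicts $r_\sigma=r$ and proves the claim.

Thus $\varphi_\sigma'(t)=0$. The pair \eqref{eq:pair} has $\ip u{A_\sigma v}=0$ and $|u-w|^2=|v-w|^2=r^2$. Put $h=\max(\|u-w\|_\infty,\|v-w\|_\infty)$. Since $\|A_\sigma x\|_\infty,\|A_\sigma^Tx\|_\infty\le\osc(x)$, the first two equations of \eqref{eq:pair} give $h\le\frac25(\osc(w)+2h)$. Hence $h\le2\osc(w)$.
\end{proof}

\subsection{The main result on cones}

For $w\in\OD$, let $r_+$ be the minimum of $\max(|u-w|,|v-w|)$ over all $u,v\in\OD$ such that $\ip u{A_\sigma v}\le0$ for some $\sigma\ne\id$.

\begin{theorem}\label{thm:cone}
Let $w$ be distinct, and let $r$ be given by \eqref{eq:r}.
\begin{itemize}
\item[\textup{(i)}] $q(F_c)$ is a uniqueness set if and only if $c<c^*:=\arcsin(r/|w|)$.
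\item[\textup{(ii)}] Let $w\in\OD$. Then $q(F_c\cap\OD)$ is a uniqueness set if and only if $c<c_+^*:=\arcsin(r_+/|w|)$. We have
\[
a/4<c^*\le c_+^*<a/2,
\]
and $c_+^*=c^*$ if either $\min_ew(e)\ge r$ or $\max_ew(e)\le\frac32\min_ew(e)$.
\end{itemize}
Below the critical angle, the mean is the projection of the Euclidean mean. At and above it, some sample of two networks has more than one mean.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:dual} and~\ref{lem:extremal}, replacing $\OD$ by $\R^D$ in the definition of $r_+$ gives exactly $r$. Hence $r\le r_+$. Under either condition at the end of (ii), the pair of Lemma~\ref{lem:extremal} lies in $\OD$, so $r_+=r$. Lemma~\ref{lem:bounds} gives $r<\delta/2$, and gives $c^*>a/4$ for $w\in\OD$.

Next we show that $r_+<\delta/2$. Choose $\sigma$ with $|w-\sigma w|=\delta$. Below, $M$ is large and then $\eps>0$ is small. If $\sigma^2\ne\id$, put $v=(w+\sigma^{-1}w)/2$. Then $|v-w|=\delta/2$, and $A_\sigma v=(\sigma^{-1}w-\sigma w)/2$ is nonzero and orthogonal to $w$. The vector $u=w+\eps(M\one-A_\sigma v)\in\OD$ satisfies $\ip u{A_\sigma v}<0$. This inequality persists when $v$ is moved slightly toward $w$. If $\sigma^2=\id$, take $p=S_\sigma w$ and $z$ as in \eqref{eq:z}, so that $|p|=\delta/2$. Then
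\[
u,v=\tfrac12(w+\sigma w)+\eps(p\pm z+M\one)\in\OD
\]
satisfy $\ip u{A_\sigma v}=0$. Their squared distance from $w$ is $(1-\eps)^2|p|^2+O(\eps^2)<\delta^2/4$.

Now let $(\Omega,\rho)$ be $(\R^D,r)$ or $(\OD,r_+)$. If $c<\arcsin(\rho/|w|)$, each nonzero vector of $F_c\cap\Omega$ has a positive multiple in $\{u\in\Omega:|u-w|<\rho\}$. This set is strictly aligned, so Corollary~\ref{cor:conn}(i) applies, and Theorem~\ref{thm:char} identifies the mean.

If $c\ge\arcsin(\rho/|w|)$, then $F_c\cap\Omega$ contains the convex set $\{u\in\Omega:|u-w|\le\rho\}$, which is not strictly aligned. Its elements are distinct, since $\sigma u=u$ implies $|w-\sigma w|\le2\rho<\delta$. Corollary~\ref{cor:conn}(ii) completes the proof.
\end{proof}

\begin{example}[A typical axis]
Let the weights of $w$ be i.i.d.\ and sub-Gaussian, with variance $\tau^2>0$. Estimate \eqref{eq:gap} below and the union bound following it give $|w-\sigma w|^2=(2+o(1))\tau^2m_\sigma$ in probability as $d\to\infty$, uniformly in $\sigma\ne\id$. A transposition has $m_\sigma=2(d-2)$ and $r_\sigma^2=|w-\sigma w|^2/8$. A $3$-cycle has $m_\sigma=3(d-2)$ and $r_\sigma^2=|w-\sigma w|^2/12$. For large $d$, all other permutations have $m_\sigma\ge4(d-3)$ and $r_\sigma^2\ge|w-\sigma w|^2/16$. Hence $\delta^2\sim4\tau^2d$ and $r^2\sim\tau^2d/2$. Since $a\to0$, we get $c^*\sim\sqrt2\,a/4$.
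\end{example}

\begin{example}[The worst axes]
No absolute constant larger than $1/4$ works for every axis. Take the vertex set $\mathbb Z_k\times\{0,1\}$ with $k\ge3$, and let $\sigma$ be the shift. Let $b$ be constant on the edge orbits of $\sigma$, with different values in $(1,1.4)$ on different orbits. Its stabilizer is generated by $\sigma$. Let $y$ be a unit eigenvector of $S_\sigma$ with eigenvalue $\sin^2(\pi/k)$, and put $w=b+\eps y$. For small $\eps$ this vector is distinct, $\delta=2\eps\sin(\pi/k)$, and $r_+=r\le r_\sigma=\eps\sin(\pi/2k)$. Thus $\limsup_{\eps\to0}c_+^*/a\le1/(4\cos(\pi/2k))$.
\end{example}

\begin{example}[An axis on the boundary]\label{ex:partition}
Some condition is needed for $r_+=r$. For $d\ge5$, fix a distinct network with positive weights on the vertices $3,\dots,d$. Give the edge $\{1,j\}$ weight $\eps x_j>0$ for $j\ge3$, and leave vertex $2$ isolated. For small $\eps$, only $\sigma=(1\,2)$ matters. With $p=S_\sigma w$,
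\[
|S_\sigma u-p|^2+|S_\sigma v-p|^2+\ip u{A_\sigma v}=|p|^2+|S_\sigma(u+v)-p|^2.
\]
So a pair attaining $r$ must be $w-p/2\pm z/2$, with $S_\sigma z=z$, $z\perp p$ and $|z|=|p|$. Nonnegativity then forces $z(e)=\pm p(e)$ on every edge. Hence $r_+=r$ exactly when the numbers $x_j^2$ can be split into two groups with equal sums.
\end{example}

\section{The largest uniqueness sets}\label{sec:volume}

Let $\gamma$ be the standard Gaussian measure on $\R^D$, and let $\gamma_+=2^D\gamma|_{\OD}$. On cones they measure the fraction of solid angle in $\R^D$ and $\OD$, respectively. All asymptotic statements in this section refer to $d\to\infty$.

The cones of Theorem~\ref{thm:cone} are small. Each edge is moved by $2(d-2)$ of the $D$ transpositions, so averaging over transpositions gives $\delta^2\le8(d-2)|w|^2/D\le16|w|^2/d$. Hence $\sin(a/2)\le2/\sqrt d$ for every axis. Since $\gamma(F_c)\le\sin^{D-1}c$ for $c\le\pi/2$, the $d!$ relabelings of $F_{a/2}$ together have measure at most
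\begin{equation}\label{eq:conevol}
d^{-D/2}e^{O(D)}
\end{equation}
under either $\gamma$ or $\gamma_+$. The loss arises because a round cone must allow a perturbation to be concentrated on the few edges moved by one transposition.

\subsection{Sets that accommodate noise on every edge}

For $w\in\R^D$ put $g_\sigma=\ip w{A_\sigma w}=\frac12|A_\sigma w|^2$, so that $g_\sigma=g_{\sigma^{-1}}$. For $0<\eps<1/2$ define the open convex set
\[
C_\eps(w)=\big\{w+\xi:\ \ip\xi{|A_\sigma|\xi}<(1-2\eps)g_\sigma\ \text{ and }\ \ip\xi{A_\sigma w}>-\eps g_\sigma\ \text{ for all }\sigma\ne\id\big\}.
\]

\begin{theorem}\label{thm:noise}
The set $C_\eps(w)$ is strictly aligned, so it projects to a uniqueness set.

Suppose further that the pairs $(w(e),\xi(e))$ are independent copies of a fixed pair $(W,Z)$. Assume that $W$ is sub-Gaussian with variance $\tau^2$, and that $\E[e^{\lambda Z}\mid W]\le e^{L\lambda^2}$ for some $L>0$ and all $\lambda\in\R$. If
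\[
\nu^2:=\E Z^2<\frac\pi4\,\tau^2,
\]
then there are $\eps,\alpha>0$, independent of $d$, such that $\PP(w+\xi\in C_\eps(w))=1-O(e^{-\alpha d})$.
\end{theorem}

\begin{proof}
Let $w+\xi,w+\eta\in C_\eps(w)$. The factorization $A_\sigma=|A_\sigma|^{1/2}R_\sigma|A_\sigma|^{1/2}$ and the Cauchy--Schwarz inequality give $|\ip\xi{A_\sigma\eta}|<(1-2\eps)g_\sigma$. Hence
\[
\ip{w+\xi}{A_\sigma(w+\eta)}=g_\sigma+\ip\xi{A_\sigma w}+\ip\eta{A_{\sigma^{-1}}w}+\ip\xi{A_\sigma\eta}>0.
\]

For the second assertion, choose $\eps\in(0,1/2)$ with $4\nu^2/\pi+\eps\tau^2<(1-2\eps)(1-\eps)\tau^2$. Below, $\alpha>0$ may change from line to line, but does not depend on $d$ or $\sigma$. The Hanson--Wright inequality \cite{RV} states that a vector $x$ with independent, centered, uniformly sub-Gaussian coordinates satisfies
\[
\PP\big(|\ip x{Mx}-\E\ip x{Mx}|>h\big)\le2\exp\big(-\alpha\min\{h^2/\tr M^TM,\ h/\|M\|\}\big)
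\]
for every matrix $M$ and $h>0$. The quantity $g_\sigma$ is unchanged by centering $w$, and $Z$ is centered by hypothesis. Lemma~\ref{lem:edges}(ii) therefore gives
\begin{align}
\PP\big(|g_\sigma-\tau^2m_\sigma|>\eps\tau^2m_\sigma\big)&\le2e^{-\alpha m_\sigma},\label{eq:gap}\\
\PP\big(\ip\xi{|A_\sigma|\xi}>(4\nu^2/\pi+\eps\tau^2)m_\sigma\big)&\le2e^{-\alpha m_\sigma}.\notag
\end{align}
Since $|A_\sigma w|^2=2g_\sigma$, Chernoff's bound gives
\[
\PP\big(\ip\xi{A_\sigma w}\le-\eps g_\sigma\mid w\big)\le\exp\big(-\eps^2g_\sigma/(8L)\big).
\]
Thus the conditions indexed by $\sigma$ fail with probability at most $5e^{-\alpha m_\sigma}$. As is usual in graph alignment (see, e.g., \cite{Gan}), we sum according to the number $k$ of moved vertices. By Lemma~\ref{lem:edges}(i), the total is at most $5\sum_{k=2}^dd^ke^{-\alpha k(d-2)/2}$, which is exponentially small in $d$.
\end{proof}

For such a random axis $r_+^2=O(d)$, while $|\xi|^2$ is about $\nu^2D$. The critical ball therefore contains typical noise only for variances of order $1/d$ or less.

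\begin{example}[Binary networks]
Let $W$ be uniform on $\{1/8,7/8\}$, and given $W$, let $W+Z$ be Bernoulli with mean $W$. Then $\nu^2/\tau^2=7/9<\pi/4$. The conditional entropy exceeds $0.543$ bits per edge. So for large $d$ there is a $w$ such that, with conditional probability at least $1/2$, the graph $w+\xi$ lies in $C_\eps(w)$ and has conditional mass at most $2^{-0.541D}$. Since $q$ is injective on $C_\eps(w)$, some uniqueness set contains at least $2^{0.54D}$ nonisomorphic simple graphs.
\end{example}

\subsection{An upper bound for aligned cones}

Put $\kappa=\pi/(\pi+4)$. We use Fathi's inequality \cite[Theorem 1.1]{Fathi}, in rescaled form. If $P_1,P_2$ are probability measures on $\R^n$, $P_1$ is centered, and $\gamma_\theta=N(0,\theta I)$, then
\begin{equation}\label{eq:fathi}
W_2^2(P_1,P_2)\le2\theta\big(H(P_1\mid\gamma_\theta)+H(P_2\mid\gamma_\theta)\big).
\end{equation}
Here $W_2$ is the quadratic Wasserstein distance and $H$ is relative entropy.

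\begin{prop}\label{prop:upper}
If $C$ is closed and aligned, and $C=\R_{>0}C+\R\one$, then $\gamma(C)\le\kappa^{D/2}e^{O(d)}$, uniformly in $C$.
\end{prop}

\begin{proof}
We may assume $\gamma(C)>0$. We work in $\one^\perp$, of dimension $n=D-1$, where the cone $C\cap\one^\perp$ has standard Gaussian measure $\gamma(C)$. Let $X$ be a standard Gaussian vector conditioned to lie in this cone. The conditioning does not affect $|X|$, so $\E|X|^2=n$. Thus $X$ has differential entropy $\frac n2\log(2\pi e\theta)$, where $\theta=\gamma(C)^{2/n}$.

Write $X=b+\xi$ with $b=\E X$, let $\Gamma=\operatorname{Cov}X$, and put $\beta=\tr\Gamma/n$. Then $|b|^2=n(1-\beta)$. The relative entropy of the law of $\xi$ with respect to $\gamma_\theta$ is $\frac n2(\beta/\theta-1)$. In particular $\theta\le\beta\le1$.

Fix $\sigma$, and write $A=A_\sigma$ and $R=R_\sigma$. The law of $-R\xi$ has the same relative entropy as that of $\xi$. By \eqref{eq:fathi}, we can couple $\xi$ with a vector $\eta$ distributed as $-R\xi$ so that
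\[
\E|\xi-\eta|^2\le2n(\beta-\theta).
\]
The vector $X'=b-R^{-1}\eta$ has the law of $X$, so it lies in $C$. Using alignment, the fact that $R$ commutes with $|A|$, and $|A|\le2I$, we obtain
\begin{align*}
0\le\E\ip X{AX'}&=\ip b{Ab}-\E\ip\xi{|A|\eta}\\
&=\ip b{Ab}-\tr(|A|\Gamma)+\tfrac12\E\ip{\xi-\eta}{|A|(\xi-\eta)}\\
&\le\ip b{Ab}-\tr(|A|\Gamma)+2n(\beta-\theta).
\end{align*}
Now average over all $d$-cycles and divide by $n$. Lemma~\ref{lem:edges}(iii) gives
\[
0\le(1-\beta)-\frac4\pi\beta+2(\beta-\theta)+O(1/d).
\]
Since $\theta\le\beta$ and $4/\pi>1$,
\[
\Big(1+\frac4\pi\Big)\theta\le\Big(\frac4\pi-1\Big)\beta+2\theta\le1+O(1/d).
\]
Hence $\gamma(C)=\theta^{n/2}\le\kappa^{D/2}e^{O(d)}$.
\end{proof}

\subsection{The main result on volume}

For a probability measure $P$ on $\R^D$, let
\[
V(P)=\sup\{P(q^{-1}K):K\subset\Xd\text{ is a Borel uniqueness set}\}.
\]
Call $P$ \emph{spherical} if it is rotation invariant about a point of $\R\one$ and has no atom there. Examples are $\gamma$ and the uniform measure on the unit ball about $\one$. The latter is supported in $\OD$, so for it the next theorem is a statement about $\Ud$.

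\begin{theorem}\label{thm:vol}
Uniformly over spherical measures $P$,
\[
V(P)=\Big(\frac\pi{\pi+4}\Big)^{D/2+o(D)}.
\]
\end{theorem}

\begin{proof}
A Borel set with $C=\R_{>0}C+\R\one$ has $P(C)=\gamma(C)$ for every spherical $P$.

Let $K$ be a Borel uniqueness set. By Theorem~\ref{thm:char} it has an isometric lift $\ell$. Proposition~\ref{prop:upper} applies to the closure $C$ of $\R_{>0}\ell(K)+\R\one$. Since $q^{-1}K\subset\bigcup_\sigma\sigma C$,
\[
P(q^{-1}K)\le d!\,\gamma(C)\le\kappa^{D/2}e^{O(d\log d)}.
\]

For the lower bound, fix $0<\nu<\sqrt\kappa$ and $h>0$. Let $w\sim N(0,(1-\nu^2)I)$ and $\xi\sim N(0,\nu^2I)$ be independent, and put $X=w+\xi$. Theorem~\ref{thm:noise} applies because $\nu^2<\frac\pi4(1-\nu^2)$. The density $\Lambda_w$ of $N(w,\nu^2I)$ with respect to $\gamma$ satisfies
\[
\frac1D\log\Lambda_w(X)=-\log\nu-\frac{|\xi|^2}{2\nu^2D}+\frac{|X|^2}{2D}\longrightarrow-\log\nu
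\]
in probability. So for large $d$ there is a $w$ such that, with conditional probability at least $1/2$, both $X\in C_\eps(w)$ and $\Lambda_w(X)\le\nu^{-D}e^{hD}$. For this $w$,
\[
\gamma(C_\eps(w))\ge\tfrac12\nu^De^{-hD}.
\]
The open set $\R_{>0}C_\eps(w)+\R\one$ is strictly aligned, so the same lower bound holds for $V(P)$. Let $h\downarrow0$ and $\nu\uparrow\sqrt\kappa$.
\end{proof}

Two consequences follow by a change of measure. The first shows that $\pi/4$ in Theorem~\ref{thm:noise} cannot be increased, whichever uniqueness set is used. The second concerns solid angle in the whole of $\Ud$, and should be compared with \eqref{eq:conevol}.

\begin{corollary}\label{cor:sharp}
\textup{(i)} Let $\nu^2>\frac\pi4\tau^2$. There is an $\alpha>0$ such that, for large $d$, $V(N(w,\nu^2I))\le e^{-\alpha D}$ for every $w$ whose weights have empirical variance at most $\tau^2$.

\textup{(ii)} There is an $\alpha>0$ such that $2^{-D-1}\le V(\gamma_+)\le e^{-\alpha D}$ for large $d$.
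\end{corollary}

\begin{proof}
If $P'$ has density $\Lambda$ with respect to $P$, then for every $T>0$,
\begin{equation}\label{eq:change}
V(P')\le P'(\Lambda>T)+T\,V(P).
\end{equation}

(i) Let $\bar w$ be the average weight, and take $P=N(\bar w\one,(\tau^2+\nu^2)I)$. With $\xi\sim N(0,\nu^2I)$,
\[
\log\Lambda(w+\xi)=\frac D2\log\Big(1+\frac{\tau^2}{\nu^2}\Big)-\frac{|\xi|^2}{2\nu^2}+\frac{|w-\bar w\one+\xi|^2}{2(\tau^2+\nu^2)}.
\]
For fixed $h>0$, Gaussian concentration shows that the sum of the last two terms exceeds $hD$ with probability exponentially small in $D$, uniformly in $w$. Since $1+\tau^2/\nu^2<1/\kappa$, the claim follows from \eqref{eq:change} and Theorem~\ref{thm:vol} by taking $h$ small.

(ii) Under $\gamma_+$ the weights are independent and half-normal, with mean $\sqrt{2/\pi}$ and variance $v=1-2/\pi$. Take $P=N(\sqrt{2/\pi}\,\one,vI)$. Under $\gamma_+$, $\log\Lambda$ is a sum of $D$ i.i.d.\ subexponential variables with mean $\frac12\log(4v)$. Since $4v<1.46<1/\kappa$, Chernoff's bound and \eqref{eq:change} give the upper bound.

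For the lower bound, write a half-normal variable as $W+Z$, where $W$ is its conditional expectation given the side of the median on which it falls. The median is $0.674\ldots$, and $W$ takes the values $0.324\ldots$ and $1.271\ldots$ with equal probability. So $\tau^2>0.22$ and $\nu^2=v-\tau^2<0.15<\frac\pi4\tau^2$. Both conditional laws of $Z$ are centered and sub-Gaussian, so Theorem~\ref{thm:noise} applies. Given $w$, the vector $w+\xi$ has density at most $2^D$ with respect to $\gamma_+$. Hence $\gamma_+(C_\eps(w))\ge2^{-D-1}$ for some $w$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have characterized the supports that guarantee a unique average of unlabeled networks, found the widest cones among them, and found the exponential rate of the largest possible volume. By Theorem~\ref{thm:char}, any hypothesis on the support alone that ensures uniqueness makes the mean a Euclidean average under one fixed labeling. Corollary~\ref{cor:sharp} shows where such hypotheses run out. It does not say that the Gaussian model has several means above the threshold. It says that a proof of uniqueness there must use more than the location of the mass.

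Three quantities are not determined exactly. Near the boundary of $\OD$, the critical radius $r_+$ is given only by a constrained minimization, and Example~\ref{ex:partition} shows that it can depend on a number partitioning problem. For solid angle in all of $\Ud$, we have shown that $-\log V(\gamma_+)$ has order $D$, but the exact constant is known only for spherical measures. Finally, the least number of atoms that suffices in Theorem~\ref{thm:char}(b) lies between $\lfloor d/2\rfloor$ and $d+1$, and we do not know its value.

\end{document}
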